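\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dom}{dom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\es}{\varnothing}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\xC}{\mathbf{C}}
\newcommand{\xD}{\mathbf{D}}
\newcommand{\xE}{\mathbf{E}}
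\newcommand{\xF}{\mathbf{F}}
\newcommand{\xG}{\mathbf{G}}
\newcommand{\xH}{\mathbf{H}}
\newcommand{\xL}{\mathbf{L}}
\newcommand{\xM}{\mathbf{M}}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzu}{$\langle\vee,0,1\rangle$}

\begin{document}

\title[Lifting diagrams without functorial retractions]
{Lifting diagrams without functorial retractions, and a retract that cannot be lifted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrung proved that, for a projectable functor preserving directed $\omega$-colimits, a functorial retract of a diagram can be lifted as soon as an infinite diagram, the unfolding, can be lifted. We extend this theorem so that no functorial retraction is needed. Here is a typical consequence: \emph{if a variety lifts, with respect to $\Conc$, all poset-indexed diagrams of finite Boolean semilattices and embeddings, then it lifts all poset-indexed diagrams of arbitrary distributive semilattices and arbitrary homomorphisms}. On the other hand, the unfolding can be neither omitted nor truncated. We construct a retract of the compact congruence semilattice of a complemented modular lattice that is not the compact congruence semilattice of any lattice, although every finite segment of the unfolding can be lifted. It has $\aleph_2$ elements, which is optimal. The same example works for the functor $R\mapsto V(R)$ on von~Neumann regular rings.
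\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\xF\colon\cA\to\cB$ be a functor, and suppose that certain diagrams of $\cB$ are known to have liftings with respect to $\xF$. Which other diagrams must have liftings? F.~Wehrung gave an answer in \cite[Theorem~6.3]{Retr}, for \emph{projectable} functors that preserve directed $\omega$-colimits: if a diagram $\xD$ is a functorial retract of a diagram $\xH$, and if the \emph{unfolding}
\[
\xH\longrightarrow\xH^2\longrightarrow\xH^3\longrightarrow\cdots
\]
of the retraction has a lifting, then $\xD$ has a lifting. With the functorial retractions constructed in \cite{Ultra}, this reduces the lifting of lattice-indexed diagrams of \emph{finite} distributive \jz-semilattices and \emph{embeddings}, with respect to the compact congruence functor $\Conc$ on a variety, to the Boolean case \cite[Theorem~7.4]{Retr}.

Our first aim is to remove the restrictions on $\xD$. Theorem~\ref{T:Unfold} makes the same assumptions on $\xF$ as Wehrung's theorem and contains it as the case of a one-element poset. It allows retractions that are unrelated to each other, and it produces embeddings whatever the arrows between the retracts are. When all directed colimits are available, Theorem~\ref{T:Main} goes on to directed colimits of the given objects and to all left cancellative index categories. For varieties, the premise of \cite[Theorem~7.4]{Retr} then yields liftings for semilattices of \emph{any size} and \emph{all homomorphisms} (Theorem~\ref{T:Var}). The class of index categories cannot be enlarged (Proposition~\ref{P:Canc}).

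The statement one would like best is that a retract of a liftable diagram is liftable, with no unfolding at all. This fails for small varieties: the three-element chain is a retract of $\mathbf 2^2$, but it is not $\Conc L$ for a distributive lattice $L$. The question is of a different nature for the two functors that motivated \cite{Retr}, namely $\Conc$ on all lattices and $V$ on regular rings. For the first one, a counterexample must in particular be a counterexample to Dilworth's Congruence Lattice Problem. Our second aim is to settle the question for both functors (Theorem~\ref{T:Counter}):

\begin{quote}\em
There is a retraction of semilattices $T\to S$, of cardinality $\aleph_2$, such that $T$ and all finite segments of the unfolding can be lifted by complemented modular lattices and by regular rings, while $S$ can be lifted neither by a lattice nor by a regular ring.
\end{quote}

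So the semilattices $\Conc L$, for lattices $L$, are not closed under retracts. Nor are they closed under unions of countable chains (Corollary~\ref{C:Chain}).

Let us mention the closest earlier work. P.~Gillibert \cite{Gill}, and Gillibert and Wehrung \cite{GiWe}, obtain liftings of poset-indexed diagrams from liftings of large objects called \emph{condensates}. Their method uses L\"owenheim--Skolem conditions and combinatorial assumptions on the poset, and for general infinite posets it uses large cardinals. Theorem~\ref{T:Main} starts from diagrams of small objects and needs no such assumptions. Our semilattices $S$ and $T$ are iterated condensates. The Congruence Lattice Problem was solved negatively by Wehrung \cite{CLP}, and P.~R\r{u}\v{z}i\v{c}ka \cite{Ruzi08} reached the optimal cardinality $\aleph_2$. Section~\ref{S:NonRep} borrows the idea of Wehrung's Erosion Lemma, which is to collapse the steps of a chain by joining them with suitable elements. We iterate it along a tree, and a maximal ideal takes the place of the descent arguments of \cite{CLP,Ruzi08}. Pairs of compact congruences with non-compact intersection were used as obstructions to lifting by J.~T\r{u}ma and Wehrung \cite{TuWe02}.

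Sections~\ref{S:Unfold} and~\ref{S:Main} are purely categorical. Sections~\ref{S:ST}--\ref{S:Rings} contain the counterexample.

\section{Basic concepts}\label{S:Basic}

A \emph{lifting} of a diagram $\xD\colon\cI\to\cB$ with respect to $\xF\colon\cA\to\cB$ is a functor $\xL\colon\cI\to\cA$ such that $\xF\xL$ is naturally isomorphic to $\xD$. Posets are viewed as categories, and $\xD(p,q)$ is the image of the arrow $p\leq q$. A poset is \emph{lower finite} if its principal ideals are finite. A category is \emph{left cancellative} if all its morphisms are monic. A \emph{section} is a left invertible morphism, and a \emph{projection} is one of the two canonical morphisms out of a binary product.

\begin{definition}[{\cite[Definition~3.2]{Retr}}]
A \emph{projectability witness} for a morphism $\varphi\colon\xF(A)\to B$ consists of an epic $a\colon A\to A'$ and an isomorphism $\zeta\colon\xF(A')\to B$, with $\varphi=\zeta\circ\xF(a)$, such that whenever $f\colon A\to X$ and $\eta\colon\xF(A')\to\xF(X)$ satisfy $\xF(f)=\eta\circ\xF(a)$, there is $g\colon A'\to X$ with $f=g\circ a$ and $\xF(g)=\eta$. The functor $\xF$ is \emph{projectable} if every projection $\xF(A)\to B$ has a projectability witness.
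\end{definition}

An isomorphism $\varphi$ always has the witness $\langle\id_A,\varphi\rangle$.

A surjective \jz-homomorphism $\varphi$ is \emph{ideal-induced} if $\varphi(x)=\varphi(y)$ implies that $x\vee u=y\vee u$ for some $u$ with $\varphi(u)=0$. Rings are unital, and $V(R)$ is the monoid of equivalence classes of idempotent matrices over $R$. The functor $V$ preserves finite products and directed colimits, and the class of regular rings is closed under both. We shall use the following known results.

\begin{proposition}\label{P:Known}\hfill
\begin{enumerate}
\item[(i)] If $\mu\circ\varepsilon=\id_A$, then $A$ is the colimit, with all limiting morphisms equal to $\mu$, of the $\omega$-chain whose transition morphisms are all $\varepsilon\circ\mu$ \cite[Lemma~2.3]{Retr}.
\item[(ii)] On any variety, $\Conc$ preserves directed colimits, and every ideal-induced homomorphism $\Conc A\to S$ has a projectability witness in which $A'$ is a quotient of $A$. In particular, $\Conc$ is projectable \cite[Lemma~7.1]{Retr}. So is $V$ on regular rings \cite[Lemma~8.1]{Retr}.
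\item[(iii)] Let $\mathbb L(R)$ be the complemented modular lattice of principal right ideals of a regular ring $R$. Then $\Conc\mathbb L(R)$ is isomorphic to the maximal semilattice quotient of $V(R)$ \cite[Corollary~4.4 and Proposition~4.6]{URP}.
\end{enumerate}
\end{proposition}

The isomorphism in (iii) sends $\Theta(0,xR)$ to the class of $[xR]$, so it is natural in $R$.

\section{Unfolding along a meet-semilattice}\label{S:Unfold}

In this section and the next, $\cB$ has nonempty finite products and $\xF\colon\cA\to\cB$ is projectable. Our first lemma isolates the argument of \cite[Section~5]{Retr}.

\begin{lemma}\label{L:Quot}
Let $\pi\colon\xE\to\xG$ be a natural transformation between diagrams of $\cB$, each of whose components is a projection or an isomorphism. If $\xE$ has a lifting, then so does $\xG$.
\end{lemma}

\begin{proof}
We may assume that $\xE=\xF\xL$. Choose a witness $\langle a_X,\zeta_X\rangle$ for each $\pi_X$, with $a_X\colon\xL(X)\to\xM(X)$. For $f\colon X\to Y$, the morphism $\eta=\zeta_Y^{-1}\circ\xG(f)\circ\zeta_X$ satisfies
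\[
\eta\circ\xF(a_X)=\zeta_Y^{-1}\circ\xG(f)\circ\pi_X
=\zeta_Y^{-1}\circ\pi_Y\circ\xF\xL(f)=\xF(a_Y\circ\xL(f)).
\]
So there is $\xM(f)$ with $\xM(f)\circ a_X=a_Y\circ\xL(f)$ and $\xF\xM(f)=\eta$. As the $a_X$ are epics, $\xM$ is a functor, and $\zeta\colon\xF\xM\to\xG$ is a natural isomorphism.
\end{proof}

Let $Q$ be a lower finite meet-semilattice and let $\xG\colon Q\to\cB$. Put $\xG^\sharp(p)=\prod_{q\leq p}\xG(q)$, with canonical morphisms $\pi^p_q$. For $p\leq p'$, define $\xG^\sharp(p,p')$ by
\[
\pi^{p'}_q\circ\xG^\sharp(p,p')=\xG(p\wedge q,q)\circ\pi^p_{p\wedge q}
\qquad(q\leq p').
\]

\begin{lemma}\label{L:Sharp}
$\xG^\sharp$ is a diagram whose arrows are sections, and the morphisms $\pi^p_p$ form a natural transformation $\xG^\sharp\to\xG$.
\end{lemma}

\begin{proof}
For $p\leq p'\leq p''$, the $q$-component of $\xG^\sharp(p',p'')\circ\xG^\sharp(p,p')$ is
\[
\xG(p'\wedge q,q)\circ\xG(p\wedge q,p'\wedge q)\circ\pi^p_{p\wedge q},
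\]
which is that of $\xG^\sharp(p,p'')$. For $q\leq p$, the $q$-component of $\xG^\sharp(p,p')$ is $\pi^p_q$. Hence $\xG^\sharp(p,p)$ is the identity, and forgetting the other components gives a left inverse of $\xG^\sharp(p,p')$. Naturality is the case $q=p'$ of the definition.
\end{proof}

Now let $\cI$ be a category, let $P$ be a lower finite meet-semilattice, and let $\xD\colon\cI\times P\to\cB$. We view $\xD$ as a $P$-indexed diagram of functors $\xD_p\colon\cI\to\cB$. For each $p$, let $\xH_p\colon\cI\to\cB$ be a functor, with natural transformations $\varepsilon_p\colon\xD_p\to\xH_p$ and $\mu_p\colon\xH_p\to\xD_p$ such that $\mu_p\circ\varepsilon_p=\id$. \emph{No relation is assumed between these data for different $p$.} Define a $(P\times\omega)$-indexed diagram $\xH$ of functors by $\xH(p,n)=\xH_p$, the arrow for $\langle p,m\rangle<\langle q,n\rangle$ being $\varepsilon_q\circ\xD(p,q)\circ\mu_p$. We call $\xH^\sharp\colon\cI\times P\times\omega\to\cB$ the \emph{unfolding} of these data. Its arrows in the direction of $P\times\omega$ are sections.

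\begin{theorem}\label{T:Unfold}
Suppose that $\cA$ has directed $\omega$-colimits and that $\xF$ preserves them. If $\xH^\sharp$ has a lifting with respect to $\xF$, then so does $\xD$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:Sharp} and~\ref{L:Quot}, $\xH$ has a lifting $\xL$. The objects $\xM(X,p)=\varinjlim_n\xL(X,p,n)$ form a diagram indexed by $\cI\times P$. The $\mu_p$ form a natural transformation from $\xH$ to $\xD$, the latter viewed as constant in $n$. It induces a natural transformation $\xF\xM\to\xD$, which is an isomorphism by Proposition~\ref{P:Known}(i).
\end{proof}

If $P$ has one element, the arrows of $\xH^\sharp$ in the direction of $\omega$ are
\begin{equation}\label{Eq:Unfold}
\langle x_0,\dots,x_n\rangle\mapsto\langle x_0,\dots,x_n,\rho(x_n)\rangle,
\qquad\text{where }\rho=\varepsilon\circ\mu.
\end{equation}
Up to the order of the factors, this is the unfolding of \cite{Retr}, and Theorem~\ref{T:Unfold} becomes \cite[Theorem~6.3]{Retr}. If instead $\cI$ is trivial, we only need each vertex of $\xD$ to be a retract, and all arrows of $\xH^\sharp$ are sections.

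\section{Arbitrary objects and left cancellative index categories}\label{S:Main}

We fix a small full subcategory $\cC$ of $\cB$, closed under nonempty finite products.

\begin{definition}
An object $B$ of $\cB$ is \emph{$\cC$-approximable} if the comma category $\cC/B$ is filtered and $B$ is the colimit of the canonical diagram $\cC/B\to\cB$. An object $K$ of $\cC$ is a \emph{finite target} if each object of $\cC$ has only finitely many morphisms to $K$. A morphism $f\colon C\to C'$ is a \emph{$K$-embedding} if every morphism $C\to K$ factors through $f$.
\end{definition}

If $K$ is a cogenerator, then every $K$-embedding is monic.

We call a small left cancellative category \emph{graded} if each object is the target of only finitely many morphisms, and the objects have ranks in $\omega$ that increase strictly along non-identity morphisms. The slices of a graded category are finite posets.

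\begin{lemma}\label{L:Emb}
Let $\cQ$ be graded, let $\xG\colon\cQ\to\cC$, and let $K$ be a finite target. There are a diagram $\xE\colon\cQ\to\cC$ of $K$-embeddings and a natural transformation $\pi\colon\xE\to\xG$ whose components are projections or isomorphisms.
\end{lemma}

\begin{proof}
We proceed by induction on the rank. Let $\partial q$ be the set of non-identity morphisms with target $q$. Let $\Gamma_q$ be the finite set of all \emph{cocones} on $\partial q$, that is, families $\gamma_f\colon\xE(\dom f)\to K$, for $f\in\partial q$, such that $\gamma_{f\circ g}=\gamma_f\circ\xE(g)$. Put $\xE(q)=\xG(q)\times K^{\Gamma_q}$, omitting the second factor if $\Gamma_q=\es$, and let $\pi_q$ be the first projection. For $f\colon p\to q$ in $\partial q$, let $\xE(f)$ have the components $\xG(f)\circ\pi_p$ and $\gamma_f$, for $\gamma\in\Gamma_q$. The cocone condition shows that $\xE$ is a functor, and $\pi$ is natural by construction.

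Let $f\colon p\to q$ and $\kappa\colon\xE(p)\to K$. As $f$ is monic, the rule $\gamma_{f\circ g}=\kappa\circ\xE(g)$ defines a cocone on the principal ideal of $f$ in the finite poset $\cQ/q$. Suppose that it has been extended to a lower subset $N$, and let $h\colon r\to q$ be minimal outside $N$. Then $\langle\gamma_{h\circ g}\mid g\in\partial r\rangle$ belongs to $\Gamma_r$. Taking the corresponding projection $\xE(r)\to K$ as $\gamma_h$ extends the cocone to $N\cup\{h\}$. We eventually reach $\id_q$, and $\kappa=\gamma_{\id_q}\circ\xE(f)$.
\end{proof}

For a functor $\tau\colon\cQ\to\cI$ and an object $X$ of $\cI$, let $\cQ_X$ be the comma category of all pairs $\langle q,f\rangle$ with $f\colon\tau(q)\to X$. If $\cQ$ is graded, $\tau$ is faithful, and $\cI$ is left cancellative, then $\cQ_X$ is a lower finite poset.

\begin{lemma}\label{L:Approx}
Let $\cI$ be small and left cancellative, and let $\xD\colon\cI\to\cB$ have $\cC$-approximable vertices. There are a graded category $\cQ$, a faithful functor $\tau\colon\cQ\to\cI$, a diagram $\xG\colon\cQ\to\cC$, and a natural transformation $g\colon\xG\to\xD\tau$ such that, for each object $X$ of $\cI$:
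\begin{enumerate}
\item[(i)] every finite subset of $\cQ_X$ has an upper bound of the form $\langle q,\id_X\rangle$;
\item[(ii)] $\xD(X)$ is the directed colimit of the $\xG(q)$, for $\langle q,f\rangle\in\cQ_X$, with limiting morphisms $\xD(f)\circ g_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the data have been defined on the category $\cQ^n$ of objects of rank less than $n$, where $\cQ^0$ is empty. The rule $\langle q,f\rangle\mapsto\xD(f)\circ g_q$ defines a functor $\Phi_X\colon\cQ^n_X\to\cC/\xD(X)$. Consider an object $X$ of $\cI$, a finite lower subset $N$ of $\cQ^n_X$, an object $c\colon C\to\xD(X)$ of $\cC/\xD(X)$, and a cocone $\gamma$ from $\Phi_X\res N$ to $c$. For each such choice, add an object $x$ of rank $n$, with $\tau(x)=X$, $\xG(x)=C$, and $g_x=c$. Besides $\id_x$, add one morphism $[q,f]\colon q\to x$ for each $\langle q,f\rangle\in N$, and put
\[
\tau[q,f]=f,\qquad\xG[q,f]=\gamma_{\langle q,f\rangle},\qquad
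[q,f]\circ k=[q',f\circ\tau(k)]\quad(k\colon q'\to q).
\]
This extends the data to $\cQ^{n+1}$, and $\tau$ remains faithful. So the union $\cQ$ is left cancellative, and it is graded.

Every finite diagram in a filtered category has a cocone, which gives (i). For (ii), it suffices to see that $\Phi_X\colon\cQ_X\to\cC/\xD(X)$ is a final functor. Every object is a value of $\Phi_X$, by the case $N=\es$. Two parallel morphisms with target $\Phi_X(j)$ are coequalized by some morphism $u$ of $\cC/\xD(X)$. Take for $N$ the principal ideal of $j$, with $\gamma_i=u\circ\Phi_X(i,j)$. This shows that $u=\Phi_X(j,j')$ for some $j'\geq j$. As $\cQ_X$ is directed, finality follows.
\end{proof}

\begin{theorem}\label{T:Main}
Let $\cB$ be a category with nonempty finite products, and let $\cC$ be a small full subcategory closed under them. Let $\cA$ have directed colimits, and let $\xF\colon\cA\to\cB$ be a projectable functor that preserves them. Let $\xD\colon\cI\to\cB$ be a small diagram with $\cC$-approximable vertices. Then $\xD$ has a lifting in each of the following cases, where $K$ denotes a finite target.
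\begin{enumerate}
\item[(i)] $\cI$ is a join-semilattice with zero, and every diagram of sections in $\cC$, indexed by the lattice of finite subsets of a set, has a lifting.
\item[(ii)] $\cI$ is a poset, and every diagram of $K$-embeddings in $\cC$, indexed by a lower finite poset, has a lifting.
\item[(iii)] $\cI$ is left cancellative, and every diagram of $K$-embeddings in $\cC$, indexed by a graded category, has a lifting.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\cQ$, $\tau$, $\xG$, $g$ from Lemma~\ref{L:Approx}. If $\cI$ is a poset, then $\cQ$ is a lower finite poset. In cases (ii) and (iii), Lemmas~\ref{L:Emb} and~\ref{L:Quot} give a lifting $\xL$ of $\xG$. Put
\[
\xM(X)=\varinjlim_{\langle q,f\rangle\in\cQ_X}\xL(q).
\]
A morphism $h\colon X\to Y$ induces the isotone map $\langle q,f\rangle\mapsto\langle q,h\circ f\rangle$, and thus a morphism $\xM(h)$. This makes $\xM$ a functor. Lemma~\ref{L:Approx}(ii) gives isomorphisms $\delta_X\colon\xF\xM(X)\to\xD(X)$. Both $\delta_Y\circ\xF\xM(h)$ and $\xD(h)\circ\delta_X$ restrict to $\xD(h\circ f)\circ g_q$ at the index $\langle q,f\rangle$, so $\delta$ is natural.

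In case (i), identify $\cQ_X$ with $\{q\mid\tau(q)\leq X\}$. For each finite $s\subseteq\cQ$, choose, by induction on $|s|$, an element $\theta(s)$ with $\tau\theta(s)=\bigvee\tau(s)$ that lies above all elements of $s$ and above all $\theta(t)$ with $t\subsetneq s$. This is possible by Lemma~\ref{L:Approx}(i). The map $\theta$ is isotone, and it sends the finite subsets of $\cQ_X$ cofinally into $\cQ_X$. By Lemmas~\ref{L:Sharp} and~\ref{L:Quot}, $\xG\theta$ has a lifting $\xL$. We conclude as before, with $\xM(X)=\varinjlim_{s\subseteq\cQ_X}\xL(s)$.
\end{proof}

In each case the proof uses a lifting of just one diagram of $\cC$, which depends on $\xD$ but not on $\xF$.

\section{The compact congruence functor on a variety}\label{S:Var}

\begin{theorem}\label{T:Var}
Let $\cV$ be a variety of algebras, and let $\cK$ be the class of all lattices, of all posets, or of all small left cancellative categories. Consider diagrams indexed by members of $\cK$, and liftings with respect to $\Conc$ on $\cV$.
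\begin{enumerate}
\item[(i)] If all diagrams of finite Boolean \jz-semilattices and \jz-embeddings have liftings, then so do all diagrams of distributive \jz-semilattices and \jz-homomorphisms.
\item[(ii)] The same holds with \jzu\ in place of \jz.
\item[(iii)] If all diagrams of finite products of finite simple atomistic lattices and \jzu-embeddings have liftings, then so do all diagrams of \jzu-semilattices and \jzu-homomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\cA=\cV$ and let $\cB$ be the category of \jz-semilattices. For (ii) and (iii), let $\cB$ be the category of \jzu-semilattices, and let $\cA$ consist of the objects and morphisms of $\cV$ that $\Conc$ sends into $\cB$. In all cases, Proposition~\ref{P:Known}(ii) gives the assumptions of Theorem~\ref{T:Main} on the functor. Let $\cC$ consist of the finite semilattices in the premise, including the one-element semilattice, taken up to isomorphism. The chain $K=\mathbf 2$ is a finite target. Homomorphisms to $\mathbf 2$ separate points, so $K$-embeddings are embeddings.

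Each vertex $B$ of a diagram in the conclusion is a directed union of finite subobjects that are retracts of objects of $\cC$. For (iii) this follows from \cite[Proposition~7.2]{Retr}: every finite \jzu-semilattice is a retract of a finite simple atomistic lattice. For (i) and (ii), $B$ is the directed union of its finite distributive subsemilattices \cite[Fact~4, p.~100]{Pudl}, and each of these is a retract of the powerset of its set of join-irreducible elements.

Finitely many morphisms $c_i\colon C_i\to B$, with $C_i$ in $\cC$, thus have their images in a retract $B_0$ of some $C$ in $\cC$. If $\varepsilon\colon B_0\to C$ is the section, the maps $\varepsilon\circ c_i$ form a cocone in $\cC/B$ on any diagram with vertices $c_i$, and $\varepsilon\circ c_i$ has the same kernel as $c_i$. Also, every element of $B$ lies in the image of an object of $\cC/B$. Hence $B$ is $\cC$-approximable.

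Now apply Theorem~\ref{T:Main}. If the index is a lattice without zero, first adjoin a zero and send it to the initial object of $\cB$.
\end{proof}

No other index category can be treated in this way. The argument is close to that of \cite[Theorem~8.1]{TuWe01}.

\begin{proposition}\label{P:Canc}
If a small category $\cI$ is not left cancellative, then some $\cI$-indexed diagram of distributive \jzu-semilattices has no lifting, with respect to $\Conc$, in any variety.
\end{proposition}

\begin{proof}
Let $h\circ f=h\circ g$, where $f\neq g$ have domain $X$. Let $\xD(Z)$ be the semilattice of finite sets of morphisms $X\to Z$, with a new largest element adjoined. Morphisms act by direct image. Let $\xL$ lift $\xD$. As $\xD(h)$ sends no nonzero element to zero, $\xL(h)$ is one-to-one. So $\xL(f)=\xL(g)$, and thus $\xD(f)=\xD(g)$. Evaluation at $\{\id_X\}$ gives $f=g$, a contradiction.
\end{proof}

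The premises of Theorem~\ref{T:Var} fail for the variety of lattices, by \cite{CLP}. The method nevertheless gives an unconditional result there.

\begin{corollary}
Every diagram of distributive lattices with zero and $0$-lattice homomorphisms, indexed by a small left cancellative category, can be lifted by lattices with respect to $\Conc$.
\end{corollary}

\begin{proof}
Apply Lemmas~\ref{L:Approx} and~\ref{L:Emb} in the category of distributive lattices with zero, with $\cC$ the finite ones and $K=\mathbf 2$. P.~Pudl\'ak \cite{Pudl} constructed a functor that lifts distributive lattices with zero and $0$-lattice \emph{embeddings}, so the resulting diagram $\xE$ has a lifting. The forgetful functor to \jz-semilattices preserves products and directed colimits, so we conclude as in Theorem~\ref{T:Main}(iii).
\end{proof}

\section{The retraction $\rho\colon T\to S$}\label{S:ST}

\subsection*{A diagram indexed by a tree}
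Let $N$ be the following countable tree. Its root $o$, which is its least element, has two children: a leaf $\ell$ and a node $h$. The children of $h$ are the roots of full binary trees of heights $1,2,3,\dots$. Thus $N$ has no infinite branch. We write $\Ch(v)$ for the set of children of $v$, and we call $v$ \emph{binary} if $v>h$ and $v$ is not a leaf. Adding a largest element $\top$ turns $N$ into a join-semilattice $N^\top$.

Take three new symbols $\sa$, $\se$, $\sm$. Put $Y_o=\Ch(o)$, and let $Y_\top$ be a singleton. For $v\in N\setminus\{o\}$, put
\[
Y_v=\begin{cases}\Ch(v)\cup\{\sa,\se,\sm\}&\text{if $v$ is binary},\\
\Ch(v)\cup\{\sa,\se\}&\text{otherwise},\end{cases}
\qquad
\begin{aligned}A_v&=Y_v\setminus\{\se\},\\ E_v&=Y_v\setminus\{\sa\}.\end{aligned}
\]
For $v\neq h$ in $N^\top$, let $T_v$ be the powerset $\mathfrak P(Y_v)$. Let $T_h$ consist of the finite subsets of $\Ch(h)$ and of the cofinite subsets of $Y_h$ that meet $\{\sa,\se\}$. Each $T_v$ is a \jzu-semilattice under union.

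If $v$ is binary, define an idempotent \jzu-endomorphism $\rho_v$ of $T_v$ by
\[
\rho_v\{\sa\}=A_v,\quad\rho_v\{\se\}=E_v,\quad\rho_v\{\sm\}=\Ch(v),\quad
\rho_v\{w\}=\{w\}\ \ (w\in\Ch(v)).
\]
For all other $v$, let $\rho_v$ be the identity. Put $S_v=\rho_v(T_v)$. For $v\in N\setminus\{o\}$, the sets $A_v$ and $E_v$ belong to $S_v$, and
\begin{equation}\label{Eq:Key}
X\in S_v\text{ and }X\subseteq A_v\cap E_v\quad\Longrightarrow\quad
X\text{ is a finite subset of }\Ch(v).
\end{equation}
In $T_v$ this implication fails at the binary nodes, because of $\sm$. That will be the reason why $T$ can be lifted and $S$ cannot.

For $u<v$ in $N^\top$, define a \jzu-homomorphism $f_{uv}\colon T_u\to T_v$ by
\begin{equation}\label{Eq:fuv}
f_{uv}(X)=\begin{cases}\es&\text{if }X=\es,\\
E_v&\text{if }v\in\Ch(u)\text{ and }X=\{v\},\\
Y_v&\text{otherwise},\end{cases}
\end{equation}
and let $f_{uu}$ be the identity. If $u<v<w$ and $X\neq\es$, then $\se\in f_{uv}(X)$, so $f_{vw}f_{uv}(X)=Y_w=f_{uw}(X)$. Hence we have a diagram $T_\bullet$ indexed by $N^\top$. The set $\rho_u(X)$ is empty only if $X$ is, and it equals $\{v\}$, for $v\in\Ch(u)$, exactly when $X$ does. Therefore
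\begin{equation}\label{Eq:frho}
f_{uv}\circ\rho_u=f_{uv}=\rho_v\circ f_{uv}\qquad(u<v),
\end{equation}
and the $\rho_v$ form a retraction of $T_\bullet$ onto a subdiagram $S_\bullet$.

\subsection*{Two condensates}
The next two constructions are instances of the condensates of \cite{Gill,GiWe}. Fix a set $\Omega$ of cardinality $\aleph_1$, disjoint from $\omega$, and a map $\nu\colon\Omega\to N\setminus\{o\}$ all of whose fibers are uncountable. The letter $r$ will range over the finite partial functions from $\Omega$ to $\{0,1\}$. Put $|r|=\bigvee\nu(\dom r)\in N^\top$, so that $|\es|=o$.

Let $X_\bullet=\langle X_v,f_{uv}\rangle$ be a diagram of semilattices or of rings, indexed by $N^\top$. A finite set $F\subseteq\Omega$ \emph{supports} an element $s\in\prod_rX_{|r|}$ if
\[
s_r=f_{|r\res F|,|r|}(s_{r\res F})\quad\text{for all }r.
\]
Every larger finite set then supports $s$ too. The elements supported by $F$ form a subalgebra isomorphic to the finite product $\prod_{\dom r\subseteq F}X_{|r|}$. We denote by $\xC(X_\bullet)$ the directed union of these subalgebras.

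For a homomorphism $g\colon X\to Y$, put
\[
\Cond(g)=\bigl\{\langle x,\langle y_\lambda\rangle_{\lambda<\omega_2}\rangle\in X\times Y^{\omega_2}
\bigm| y_\lambda=g(x)\text{ for all but finitely many }\lambda\bigr\}.
\]
This is a directed union of copies of $X\times Y^\Lambda$, for finite $\Lambda\subseteq\omega_2$. Both constructions use only finite products and directed colimits. Hence they preserve regularity of rings and commute with the functor $V$.

Let $B$ be the \jzu-semilattice of clopen subsets of $\{0,1\}^\Omega$, and put $a^\alpha_c=\{\xi\mid\xi(\alpha)=c\}$. Put
\[
b_r=\bigcup\{a^\alpha_{r(\alpha)}\mid\alpha\in\dom r\text{ and }\nu(\alpha)=|r|\}.
\]
This set is never all of $\{0,1\}^\Omega$, and it is empty if $|r|\in\{o,\top\}$. For $b\in B$, define
\begin{equation}\label{Eq:phi}
\varphi(b)_r=\begin{cases}\es&\text{if }b=\es,\\
A_{|r|}&\text{if }\es\neq b\subseteq b_r,\\
Y_{|r|}&\text{otherwise}.\end{cases}
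\end{equation}
If $b\neq\es$ depends only on the coordinates in $F$, then $F$ supports $\varphi(b)$. Indeed, only the indices $\alpha\in F$ matter for the containment $b\subseteq b_r$. So if $|r\res F|=|r|$, then $\varphi(b)_r=\varphi(b)_{r\res F}$. If $|r\res F|<|r|$, then both $\varphi(b)_r$ and the image of $\varphi(b)_{r\res F}$ equal $Y_{|r|}$. Thus $\varphi$ is a \jzu-homomorphism from $B$ to $\xC(S_\bullet)\subseteq\xC(T_\bullet)$. We put
\[
S=\Cond\bigl(\varphi\colon B\to\xC(S_\bullet)\bigr),\qquad
T=\Cond\bigl(\varphi\colon B\to\xC(T_\bullet)\bigr).
\]
Both have cardinality $\aleph_2$. The identity of $B$ and the maps $\rho_v$, applied coordinatewise, define an idempotent \jzu-endomorphism $\rho$ of $T$ with image $S$.

\section{The semilattice $S$ has no lifting}\label{S:NonRep}

\begin{proposition}\label{P:NonRep}
There is no lattice $L$ such that $\Conc L\cong S$.
\end{proposition}

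\begin{proof}
Suppose otherwise, and identify $\Conc L$ with $S$. Write $\delta_\infty(x,y)\in B$ and $\delta_\lambda(x,y)\in\xC(S_\bullet)$ for the coordinates of the principal congruence $\Theta(x,y)$. Recall that if $x\leq y$ and $\Theta(x,y)\leq s_1\vee\dots\vee s_n$, then there is a finite chain from $x$ to $y$ each step of which is collapsed by some $s_i$.

As principal congruences generate $S$, there are two comparable elements of $L$, which we denote by $0<1$, with $\delta_\infty(0,1)\neq\es$. All elements considered below lie in the interval $[0,1]$.

For each $\alpha\in\Omega$, the two elements $\langle a^\alpha_c,\langle\varphi(a^\alpha_c)\rangle_{\lambda<\omega_2}\rangle$, for $c<2$, join to the unit of $S$. So there is a finite chain $Z_\alpha$ from $0$ to $1$, on each step of which $\delta_\infty$ is contained in $a^\alpha_0$ or in $a^\alpha_1$. The join-subsemilattice $Z$ generated by all the $Z_\alpha$ has at most $\aleph_1$ elements. Hence we can fix $\lambda<\omega_2$ such that
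\begin{equation}\label{Eq:lambda}
\delta_\lambda(x,y)=\varphi(\delta_\infty(x,y))\quad\text{for all }x,y\in Z.
\end{equation}

Let $J$ be maximal among the ideals of $Z$ all of whose elements $j$ satisfy $\delta_\infty(j,1)\neq\es$. Then $0\in J$ and $1\notin J$. So each $Z_\alpha$ has a step $z<z'$ with $z\in J$ and $z'\notin J$. Choose $c(\alpha)<2$ with $\delta_\infty(z,z')\subseteq a^\alpha_{c(\alpha)}$. By maximality, $\delta_\infty(j\vee z',1)=\es$ for some $j\in J$. The element $x_\alpha=j\vee z$ then satisfies
\begin{equation}\label{Eq:xalpha}
x_\alpha\in J\quad\text{and}\quad\delta_\infty(x_\alpha,1)\subseteq a^\alpha_{c(\alpha)}.
\end{equation}

For finite $F\subseteq\Omega$, put $v_F=\bigvee\nu(F)$ and $d_F(x,y)=\delta_\lambda(x,y)_{c\res F}\in S_{v_F}$. Each $d_F$ satisfies the triangle inequality, and $d_F(x\vee z,y\vee z)\subseteq d_F(x,y)$. We record four further properties.
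\begin{enumerate}
\item[(a)] $d_F(j,1)\neq\es$ for all $j\in J$.
\item[(b)] If $\alpha\in F$ and $\nu(\alpha)=v_F$, then $d_F(x_\alpha,1)\subseteq A_{v_F}$.
\item[(c)] For all $x$, $y$ there is a finite $\Phi(x,y)\subseteq\Omega$ such that $d_{F\cup H}(x,y)=f_{v_F,v_{F\cup H}}(d_F(x,y))$ for all finite $F$ and $H$ with $H\cap\Phi(x,y)=\es$.
\item[(d)] If $x\leq y$ and $d_F(x,y)$ is a nonempty finite subset of $\Ch(v_F)$, then there is a finite chain from $x$ to $y$, on each step of which $d_F$ is contained in $\{w\}$ for some $w\in\Ch(v_F)$.
\end{enumerate}
Properties (a) and (b) follow from \eqref{Eq:phi}, \eqref{Eq:lambda}, and \eqref{Eq:xalpha}. For (c), take a support of $\delta_\lambda(x,y)$. For (d), take a support $G\supseteq F$ of $\delta_\lambda(x,y)$, and view $\delta_\lambda(x,y)$ as an element of $\prod_{\dom r\subseteq G}S_{|r|}$. For $w\in d_F(x,y)$, replace its entry at $c\res F$ by $\{w\}$, and keep the coordinates of $\Theta(x,y)$ other than $\lambda$. This gives elements $s_w\in S$ whose join is $\Theta(x,y)$, and (d) follows.

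Say that a pair $\langle x,y\rangle$ is \emph{$F$-negligible} if, for every countable $C\subseteq\Omega$, there are a finite $H\subseteq\Omega\setminus C$ and $j\in J$ such that $d_{F\cup H}(x\vee j,y\vee j)=\es$. This holds in particular if $d_F(x,y)=\es$.

\begin{claim}\label{Cl:Trans}
If $\langle x,y\rangle$ and $\langle y,z\rangle$ are $F$-negligible, then so is $\langle x,z\rangle$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $C$ be countable. Choose witnesses $\langle H_n,j_n\rangle$, for $n<\omega$, for the pair $\langle x,y\rangle$, with the $H_n$ pairwise disjoint and disjoint from $C$. Then choose a witness $\langle H',j'\rangle$ for $\langle y,z\rangle$, with $H'$ disjoint from $C$ and from all the sets $\Phi(x\vee j_n,y\vee j_n)$. Some $H_n$ is disjoint from the finite set $\Phi(y\vee j',z\vee j')$. Put $H=H_n\cup H'$. By (c), $d_{F\cup H}$ vanishes on both $\langle x\vee j_n,y\vee j_n\rangle$ and $\langle y\vee j',z\vee j'\rangle$. So it vanishes on $\langle x\vee j,z\vee j\rangle$, where $j=j_n\vee j'\in J$.
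\end{proof}

\begin{claim}\label{Cl:Tree}
If $v\in\Ch(v_F)$, $x\leq y$, and $d_F(x,y)\subseteq\{v\}$, then $\langle x,y\rangle$ is $F$-negligible.
\end{claim}

\begin{proof}[Proof of Claim]
As $N$ has no infinite branch, we may assume that the claim holds for the children of $v$, for all $F$, $x$, $y$. Let $C$ be countable, and pick $\alpha\notin C\cup\Phi(x,y)$ with $\nu(\alpha)=v$. Put $F'=F\cup\{\alpha\}$, $x'=x\vee x_\alpha$, and $y'=y\vee x_\alpha$. Then $v_{F'}=v$. By (c), \eqref{Eq:fuv}, and (b),
\[
d_{F'}(x',y')\subseteq d_{F'}(x,y)\cap d_{F'}(x_\alpha,1)\subseteq E_v\cap A_v.
\]
By \eqref{Eq:Key}, $d_{F'}(x',y')$ is a finite subset of $\Ch(v)$. So $\langle x',y'\rangle$ is $F'$-negligible: trivially if this subset is empty, and otherwise by (d), the induction hypothesis, and Claim~\ref{Cl:Trans}. If $\langle H,j\rangle$ witnesses this for $C$, then $\langle H\cup\{\alpha\},x_\alpha\vee j\rangle$ is the required witness for $\langle x,y\rangle$.
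\end{proof}

Finally, $d_\es(0,1)\subseteq Y_o=\Ch(o)$. By (d) and the two claims, $\langle0,1\rangle$ is $\es$-negligible. Hence $d_H(j,1)=\es$ for some $H$ and some $j\in J$, which contradicts (a).
\end{proof}

\section{Lifting finite segments by von~Neumann regular rings}\label{S:Rings}

We fix a field $k$ and a positive integer $d$. We shall lift the chain $T\to T\to\dots\to T$, with $d$ vertices and all arrows equal to $\rho$, with respect to $V$. The main point is to lift $\varphi$ at the same time. For this we need commuting idempotents with nonzero products, so we work with rings of operators on spaces with a distinguished basis.

\subsection*{Frames}
A \emph{frame} over a set $Y$ is a countable set $I$ with a base point, partitioned into nonempty \emph{blocks} $I_y$, for $y\in Y$. A \emph{morphism} from $I$ to a frame $I'$ over $Y'$ consists of a map $p\colon I'\to I$ that preserves base points and a partition of $I'$ into \emph{sheets}. Each sheet must be contained in a block of $I'$ and be mapped by $p$ bijectively onto a block of $I$. We say that $i'$ \emph{lies over} $p(i')$. Morphisms are composed by composing the maps, and by subdividing each sheet of the second morphism according to the sheets of the first.

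The \emph{type} of a morphism is the map $\tau\colon\mathfrak P(Y)\to\mathfrak P(Y')$, preserving arbitrary unions, such that $y'\in\tau\{y\}$ if{f} $I'_{y'}$ contains a sheet over $I_y$. The type of a composite is the composite of the types.

\begin{lemma}\label{L:Amalg}
For $n\in\{1,2\}$, let $I^0\to I^n$ be a morphism of type $\sigma_n$, where $I^n$ is a frame over $Y^n$ with its base point in the block $y^n$. Let $Y$ be countable, and let $\tau_n\colon\mathfrak P(Y^n)\to\mathfrak P(Y)$ preserve arbitrary unions and the unit. Suppose that $\tau_1\circ\sigma_1=\tau_2\circ\sigma_2$, and let $y^*\in\tau_1\{y^1\}\cap\tau_2\{y^2\}$. Then there are a frame $I$ over $Y$, with its base point in the block $y^*$, and morphisms $I^n\to I$ of type $\tau_n$ that complete a commutative square.
\end{lemma}

\begin{proof}
For $y\in Y$, let $J^n_y$ be the union of the sets $I^n_x\times\omega$ with $y\in\tau_n\{x\}$. It is nonempty, and we take the sets $I^n_x\times\{m\}$ as its sheets. The morphism $I^0\to I^n$ subdivides $J^n_y$ into copies of blocks of $I^0$. The number of copies of $I^0_x$ is $\aleph_0$ if $y\in\tau_n\sigma_n\{x\}$, and zero otherwise. It does not depend on $n$, so matching the copies gives a bijection $J^1_y\to J^2_y$ over $I^0$. Identify the two sets along this bijection, and call the result $I_y$.

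Let $i^n$ be the base point of $I^n$. For $y=y^*$, we match the copy containing $\langle i^1,0\rangle$ with the copy containing $\langle i^2,0\rangle$. These two points lie over $i^0$, so they are identified. We take the result as the base point of $I$.
\end{proof}

The case $I^0=I^1=I^2$ provides a morphism of any prescribed type out of a given frame.

For finite $F\subseteq\Omega\cup\omega$, let $W_F$ be the vector space over $k$ with basis $\omega^F$. For a frame $I$ over $Y$, put
\[
\xR(I)=\varinjlim_F\ \prod_{y\in Y}\operatorname{End}_k\bigl(k^{(I_y)}\otimes W_F\bigr),
\]
the transition maps being $x\mapsto x\otimes\id$. This is a regular ring. A morphism $I\to I'$ induces a homomorphism $\xR(I)\to\xR(I')$: an element acts on each sheet as it acts on the block under that sheet. So $\xR$ is a functor.

The \emph{carrier} of a matrix over $\xR(I)$ is the set of all $y$ at which it is nonzero. After $F$ is enlarged, an idempotent matrix has rank $\aleph_0$ at every point of its carrier. So idempotent matrices are equivalent if{f} they have the same carrier. Thus $V(\xR(I))=\mathfrak P(Y)$, and $V\xR$ sends each morphism to its type.

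\subsection*{Lifting the tree}
Choose binary nodes $w_1,\dots,w_d$ with $w_1\in\Ch(h)$ and $w_{n+1}\in\Ch(w_n)$. For $1\leq t\leq d$, define $\beta(v,t)\in Y_v$ by
\[
\beta(o,t)=h,\qquad\beta(h,t)=w_1,\qquad
\beta(w_n,t)=\begin{cases}\sa&\text{if }t<n,\\ \sm&\text{if }t=n,\\ w_{n+1}&\text{if }t>n,\end{cases}
\]
and $\beta(v,t)=\sa$ for all other $v\in N$. Then
\begin{equation}\label{Eq:beta}
\beta(v,t+1)\in\rho_v\{\beta(v,t)\}\quad(t<d),\qquad
\beta(v,t)\in f_{uv}\{\beta(u,t)\}\quad(v\in\Ch(u)).
\end{equation}
The first relation is immediate from the definition of $\rho_v$. The second says that $\beta(u,t)=v$ implies $\beta(v,t)\neq\sa$. It holds for $u=o$ and $u=h$, and also for $u=w_n$, because then $t\geq n+1$.

We construct a diagram of frames $I^{v,t}$, indexed by $N\times\{1,\dots,d\}$. The frame $I^{v,t}$ will be over $Y_v$, with its base point in the block $\beta(v,t)$. The morphisms $I^{u,t}\to I^{v,t}$ and $I^{v,t}\to I^{v,t+1}$ will have types $f_{uv}$ and $\rho_v$. (We extend $f_{hv}$ and $\rho_h$ to $\mathfrak P(Y_h)$ by their defining formulas.)

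The frames $I^o=I^{o,t}$ and $I^h=I^{h,t}$ do not depend on $t$, and their morphisms in the direction of $t$ are identities. The blocks of $I^o$ are $I^o_\ell=\{0\}$ and $I^o_h=\{1\}$. The blocks of $I^h$ are $I^h_{\se}=\{0,1\}$, $I^h_{\sa}=\{2\}$, and a copy of $\{0,1,2\}$ for each child of $h$. Its base point is the copy of $1$ in the block $w_1$. The morphism $I^o\to I^h$ has one-element sheets, with all copies of $1$ lying over $1$ and all other points lying over $0$. Its type is $f_{oh}$.

For any other node $v$, with parent $u$, we proceed by induction on the height of $v$ and on $t$. Choose a morphism $I^{u,1}\to I^{v,1}$ of type $f_{uv}$. Obtain $I^{v,t+1}$ by applying Lemma~\ref{L:Amalg} to $I^{v,t}$ and $I^{u,t+1}$ over $I^{u,t}$. The assumptions of that lemma hold by \eqref{Eq:frho} and \eqref{Eq:beta}.

To deal with $\top$, enumerate $N$ as $v_0=o,v_1,\dots$, each node coming after its parent. We construct frames $X^0\to X^1\to\cdots$ over $Y_\top$, with morphisms $I^{v_n,d}\to X^n$ of type $f_{v_n\top}$. Choose $X^0$ arbitrarily with this property. For $n>0$, apply Lemma~\ref{L:Amalg} to $X^{n-1}$ and $I^{v_n,d}$ over $I^{u,d}$, where $u$ is the parent of $v_n$.

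Now put $R_{v,t}=\xR(I^{v,t})$ for $v\in N\setminus\{h\}$, and $R_{\top,t}=\varinjlim_n\xR(X^n)$. Put
\[
R_{h,t}=\{x\in\xR(I^h)\mid x_w=x_{\se}\oplus x_{\sa}\text{ for all but finitely many }w\in\Ch(h)\}.
\]
This ring contains the image of $\xR(I^o)$. It is the directed union of the subrings in which the exceptional $w$ lie in a given finite set $\Lambda\ni w_1$. Such a subring is isomorphic to the ring of the frame formed by the blocks in $\Lambda\cup\{\sa,\se\}$. Hence $R_{h,t}$ is regular, and the carrier identifies $V(R_{h,t})$ with $T_h$. We have proved the following.

\begin{lemma}\label{L:TreeLift}
The diagrams $R_{\bullet,1}\to\dots\to R_{\bullet,d}$ of regular rings lift, with respect to $V$, the chain $T_\bullet\to\dots\to T_\bullet$ whose arrows are given by the $\rho_v$.
\end{lemma}

\subsection*{Lifting $\varphi$}
Let $U=\varinjlim_{F\subseteq\omega}\operatorname{End}_k(W_F)$. This ring is regular, with $V(U)=\mathbf 2$, and it is a common subring of all the $R_{v,t}$. Let $R_B$ be the ring of locally constant functions $\{0,1\}^\Omega\to U$. It is a directed union of finite powers of $U$, so it is regular and $V(R_B)=B$.

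\begin{lemma}\label{L:BaseLift}
There is a homomorphism $g\colon R_B\to\xC(R_{\bullet,1})$ with $V(g)=\varphi$.
\end{lemma}

\begin{proof}
For $v\in N\setminus\{o,h\}$, let $M_v$ be the complement of the block $\se$ in $I^{v,1}$. Let $M_h\subseteq I^h$ consist of the point $2$, all its copies, and the whole block $w_1$. In all cases, $M_v$ contains the base point, and the blocks that meet $M_v$ are those in $A_v$. Moreover:
\begin{quote}
$(*)$ Each block $y$ of $I^{v,1}$ contains a point that lies over $M_u$ for all $u$ with $o<u<v$. If $y\in A_v$, this point can be taken in $M_v$.
\end{quote}
This is clear for the children of $o$. For any other $v$, with parent $u$, take by induction such a point of $M_u$ in the block $\sa$ of $I^{u,1}$. As $f_{uv}\{\sa\}=Y_v$, every block of $I^{v,1}$ has a point over it. Since $M_v$ is the union of the blocks in $A_v$, this proves $(*)$.

Let $\chi_v\in R_{v,1}$ be the diagonal idempotent given by $M_v$. We use the same notation for its images in the rings $R_{v',1}$ with $v'\geq v$. For $\alpha\in\Omega$ and $c<2$, let $p^\alpha_c$ be the diagonal idempotent given by the basis vectors whose $\alpha$-coordinate has parity $c$. It belongs to all our rings. Given $r$, define idempotents $q^\alpha_c\in R_{|r|,1}$ by $q^\alpha_c=p^\alpha_c$ if $\alpha\notin\dom r$, and by
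\[
q^\alpha_c=\chi_{\nu(\alpha)}\,p^\alpha_c,\qquad q^\alpha_{1-c}=1-q^\alpha_c
\qquad\text{if }r(\alpha)=c.
\]
These idempotents are diagonal, so they commute with each other. They also commute with $U$, which acts on other tensor factors. So there is a unique homomorphism $g_r\colon R_B\to R_{|r|,1}$ that is the identity on $U$ and sends the characteristic function of $a^\alpha_c$ to $q^\alpha_c$. If $x\in R_B$ depends only on the coordinates in $F$, then $F$ supports $g(x)=\langle g_r(x)\rangle_r$. This defines $g$.

Fix $r$. It suffices to compute $V(g_r)$ on the sets $b=\bigcap_{\alpha\in F}a^\alpha_{\xi(\alpha)}$, where $F\supseteq\dom r$ is finite and $\xi\in\{0,1\}^F$. The value is the carrier of $q=\prod_{\alpha\in F}q^\alpha_{\xi(\alpha)}$. At a fixed point $i$ of the frame, the factors of $q$ involve distinct coordinates $\alpha$. Hence $q$ is nonzero at $i$ if{f}
\[
i\text{ lies over }M_{\nu(\alpha)}\text{ for every }\alpha\in\dom r\text{ with }\xi(\alpha)=r(\alpha).
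\]
If $|r|=o$, this condition is void. If $|r|=\top$, the base point of $X^n$ satisfies it for large $n$. In both cases the carrier is $Y_{|r|}$. Otherwise, put $v=|r|$. By $(*)$, the carrier is $A_v$ if $\xi(\alpha)=r(\alpha)$ for some $\alpha\in\dom r$ with $\nu(\alpha)=v$, that is, if $b\subseteq b_r$. It is $Y_v$ if there is no such $\alpha$. This agrees with \eqref{Eq:phi}.
\end{proof}

\begin{theorem}\label{T:Counter}
There are a distributive \jzu-semilattice $T$ and a \jzu-retraction $\rho$ of $T$ onto a subsemilattice $S$, with $|S|=|T|=\aleph_2$, such that the following hold.
\begin{enumerate}
\item[(i)] Every finite segment $T\to T^2\to\dots\to T^d$ of the unfolding, and in particular $T$ itself, can be lifted with respect to $V$ by regular algebras over any given field, and with respect to $\Conc$ by complemented modular lattices.
\item[(ii)] $S$ is isomorphic neither to $\Conc L$ for a lattice $L$, nor to $V(R)$ for a regular ring $R$.
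\end{enumerate}
For lattices the cardinality is optimal: every retract of some $\Conc L$ with at most $\aleph_1$ elements is the compact congruence semilattice of a lattice.
\end{theorem}

\begin{proof}
Let $g^t\colon R_B\to\xC(R_{\bullet,t})$ be $g$ followed by the transition map, and put $R_t=\Cond(g^t)$. These rings are regular, and there are coordinatewise homomorphisms $R_t\to R_{t+1}$. The $\rho_v$ fix the values of $\varphi$, so Lemmas~\ref{L:TreeLift} and~\ref{L:BaseLift} give $V(g^t)=\varphi$. As $V$ commutes with $\xC$ and $\Cond$, the chain $R_1\to\dots\to R_d$ lifts $T\xrightarrow{\rho}\cdots\xrightarrow{\rho}T$.

Apply the construction $\xG\mapsto\xG^\sharp$ to this chain of rings. As $V$ preserves finite products, we obtain a lifting of the first $d$ terms of the unfolding. Proposition~\ref{P:Known}(iii) turns it into a lifting by complemented modular lattices. This proves (i). It also shows that $T$ is distributive, and hence so is its retract $S$.

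Statement (ii) follows from Propositions~\ref{P:NonRep} and~\ref{P:Known}(iii). The last statement follows from A.\,P. Huhn's theorem \cite{Huhn} that every distributive \jz-semilattice with at most $\aleph_1$ elements is isomorphic to $\Conc L$ for some lattice $L$.
\end{proof}

\begin{corollary}\label{C:Chain}
There is a countable chain of \jzu-semilattices, each isomorphic to $\Conc L$ for a complemented modular lattice $L$, whose union is not isomorphic to $\Conc L$ for any lattice $L$.
\end{corollary}

\begin{proof}
Take the unfolding $T\to T^2\to\cdots$. By \eqref{Eq:Unfold}, its union is the semilattice of all eventually constant sequences in $T$ whose eventual value lies in $S$. The map that takes the eventual value is an ideal-induced homomorphism onto $S$. By Proposition~\ref{P:Known}(ii), a lifting of the union would yield a lifting of $S$.
\end{proof}

\section{Concluding remarks}

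Corollary~\ref{C:Chain} contrasts with Wehrung's theorem \cite{Forc} that every \jz-direct limit of a sequence of distributive \emph{lattices} with zero is isomorphic to some $\Conc L$. For maximal semilattice quotients of positive cones of dimension groups, failure of closure under countable chains was proved by R\r{u}\v{z}i\v{c}ka \cite{Ruzi06}.

The two halves of Theorem~\ref{T:Counter} reflect the two properties of the tree $N$. Its arbitrarily long branches give liftings of all finite segments of the unfolding. The absence of an infinite branch prevents a lifting of the whole.

We have shown that $\aleph_2$ is optimal for $\Conc$ only. For the functor $V$, smaller counterexamples may exist among monoids that are not semilattices.

\begin{problem}
Let $R$ be a regular ring. Is every countable retract of the monoid $V(R)$ isomorphic to $V(R')$ for some regular ring $R'$?
\end{problem}

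\end{document}
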